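\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tgt}[1]{{}^{T}\kern-1pt #1}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The index theorem for manifolds with corners]{A short proof of the
topological index theorem for manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the topological index theorem of Monthubert and
Nistor. Its main step, the compatibility of the analytic index with
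embeddings, is deduced from the product formula and a computation with the
harmonic oscillator. The reduction is a piece of linear algebra: after a
suspension, the normal bundle is constant along the orbits of an open
subgroupoid that carries all symbol classes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On a closed manifold $M$, the index of an elliptic operator depends only on
the class of its symbol in $K^0(T^*M)$. Atiyah and Singer \cite{AS} computed
it by showing that it is unchanged when the symbol is pushed forward along an
embedding, and then embedding $M$ in a Euclidean space.

Now let $M$ have corners, so that its interior has poly-cylindrical ends.
Symbols then live on the dual of the bundle $A_M$ whose sections are the
vector fields tangent to all faces. Elliptic operators need not be Fredholm,
and the analytic index becomes a map
\[
  \ind_a^M : K^*(A_M^*)\to K_*(C^*(M)),
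\]
where $C^*(M)$ is the $C^*$-algebra of a groupoid $G(M)$. An embedding $\iota$
induces maps $\iota_!$ and $\iota_K$ on the two sides. Monthubert and Nistor
\cite{MN} proved the following theorem, whose terms are defined in the body of
the paper.

\begin{theorem}\label{main}
Let $M$ and $X$ be manifolds with corners and embedded faces.
\begin{enumerate}
\item For every closed embedding $\iota:M\to X$, the diagram
\[
\begin{CD}
K_*(C^*(M)) @>{\iota_K}>> K_*(C^*(X))\\
@A{\ind_a^M}AA @AA{\ind_a^X}A\\
K^*(A_M^*) @>{\iota_!}>> K^*(A_X^*)
\end{CD}
\]
commutes.
\item If $X$ is a classifying manifold for $M$, then $\iota_K$ and $\ind_a^X$
are isomorphisms. The topological index
$\ind_t^M:=\iota_K^{-1}\circ\ind_a^X\circ\,\iota_!$ equals $\ind_a^M$, and so
does not depend on $X$ or $\iota$.
\item Every compact $M$ has a classifying manifold.
\end{enumerate}
\end{theorem}

We prove all three parts. (The criterion for invertible perturbations in
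\cite{MN} is a separate result, which we do not discuss.) The difficulty lies
in (a), for the zero section of a vector bundle $U\to M$. If $U$ is trivial,
then $G(U)$ is a product, and (a) says that the index is multiplicative and
that the Bott element has index one. The same argument works if $U$ is pulled
back by a map that is constant on the orbits of the groupoid.

Our observation is that this case implies the general one. Write $U_x$ as the
range of a projection matrix $p(x)$. Multiply the groupoid by the vector space
of symmetric matrices $w$, and restrict to the open set
\[
  \|w-p(x)\|<1/2 .
\]
No symbol class is lost, since we have only shrunk a vector space to a ball.
On this set $U_x$ is identified with a spectral subspace of $w$, and the
groupoid does not move $w$.

Let us compare this with earlier work. In \cite{MN} the twisting of $U$ is
handled by a groupoid over the square $[0,1]^2$, which deforms the base and
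the fibers at different speeds. One has to make this groupoid smooth, compute
the $K$-theory of several of its restrictions, and identify one edge with an
index of families. Iterated deformations also underlie \cite{DLN,DL} and the
recent axiomatic treatment \cite{CK}. A second route is due to Connes
\cite[II.5]{Co}. It rests on his Thom isomorphism for crossed products by
$\R^N$, and is applied to manifolds with corners in \cite{CLV}. The proof
below needs neither an iterated deformation nor the Connes--Thom isomorphism.
It also uses no pseudodifferential calculus, no integration of Lie algebroids,
and no theorem on equivalent groupoids. Besides the standard properties of
$K$-theory and of groupoid algebras, its only inputs are the spectrum and the
heat kernel of the harmonic oscillator.

Several ingredients are borrowed. Multiplying by a Euclidean space and passing
to an open subgroupoid is a device of Connes and Skandalis \cite{CS}, which
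also appears in Higson's proof \cite{Hi2}. There it serves to reach a groupoid
equivalent to a space. We have not seen it used to untwist the normal bundle.
The oscillator computation is classical; compare \cite[\S19.2]{Ho} and
\cite{Hi1}. The induction over faces in (b) is that of \cite{MN}, and our
construction for (c) is a shorter variant of theirs.

Sections \ref{s.basic} and \ref{s.index} fix the definitions. Section
\ref{s.prop} proves the product formula and computes the index of the Thom
class. Parts (a), (b) and (c) of Theorem \ref{main} are proved in Sections
\ref{s.comm}, \ref{s.AS} and \ref{s.class}, respectively.

\section{Definitions and notation}\label{s.basic}

This section recalls what is needed to state Theorem \ref{main}. See
\cite{Mo,NWX,Re} for groupoids and \cite{Bl} for $K$-theory. We write
$K^*(Z)=K_*(C_0(Z))$.

\subsection{Manifolds with corners}
Our manifolds are Hausdorff, second countable and finite dimensional, but need
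not be compact. A point of a manifold with corners $M$ has \emph{depth} $k$ if
it is the origin of a chart $\R^{n-k}\times[0,\infty)^k$. The components of
the set of points of depth $k$ are the \emph{open faces} of codimension $k$.
The closures of those of codimension one are the \emph{hyperfaces}
$H_1,\dots,H_\ell$. We always assume that the faces are \emph{embedded}: each
$H_j$ is the zero set of a smooth function $\rho_j\ge0$ with $d\rho_j\neq0$ on
$H_j$. For an open face $F$, put $J(F)=\{j: F\subset H_j\}$. The $d\rho_j$,
$j\in J(F)$, are independent along $F$, and their number is the codimension of
$F$.

A \emph{closed embedding} $\iota:M\to X$ is a smooth embedding with closed
range, transverse to the open faces of $X$, such that every hyperface of $M$
is a component of the preimage of a hyperface of $X$. It preserves depth. It
has a \emph{tubular neighborhood} \cite{Do}, that is, an open set $U\subset X$
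identified with a vector bundle over $M$ whose zero section is $\iota$.

\subsection{Groupoids}
Lie groupoids are Hausdorff and may have corners, but the fibers of the domain
and range maps $d,r$ have no boundary. We write $A(\G)$ for the Lie algebroid,
$\G|_Z=d^{-1}(Z)\cap r^{-1}(Z)$, and $C^*(\G)$ for the full $C^*$-algebra. Its
norm is dominated by the $I$-norm, the supremum of the integrals of $|a|$ over
the fibers of $d$ and $r$. We use three standard homomorphisms:
\begin{itemize}
\item extension by zero, $\ext:C^*(\G')\to C^*(\G)$, for an open subgroupoid
$\G'$;
\item restriction, $C^*(\G)\to C^*(\G|_Z)$, for a closed invariant set of
units $Z$; it is onto, and its kernel is the algebra of the complement;
\item the product map $C^*(\G)\otimes_{\max}C^*(\HH)\to C^*(\G\times\HH)$.
\end{itemize}
We also write $\ext$ for extension by zero of functions on spaces.

If $\G$ has units $M$ and $\pi:U\to M$ is a Euclidean vector bundle, the
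\emph{pull-back groupoid} is
\[
 \pi^*\G=\{(u,\gamma,u')\in U\times\G\times U:\
 \pi(u)=r(\gamma),\ \pi(u')=d(\gamma)\}.
\]
Its Haar system is that of $\G$ times Lebesgue measure on the fibers of $U$.

The groupoid $G(M)$ is the union of the components of the units in the
$d$-fibers of
\[
 \{(x,y,s)\in M\times M\times(0,\infty)^\ell:\
 \rho_j(x)=s_j\rho_j(y)\text{ for all }j\}.
\]
Its algebroid is $A_M$, and $C^*(M):=C^*(G(M))$. Its orbits are the open
faces, and
\begin{equation}\label{face}
 G(M)|_F\cong F\times F\times\R^k,\qquad k=\operatorname{codim}F .
\end{equation}
For a vector bundle $U\to M$ with defining functions $\rho_j\circ\pi$, the
definition gives $G(U)=\pi^*G(M)$. If $U$ is open in $X$, then $G(U)$ is an
open subgroupoid of $G(X)$. Explicitly, a defining function of $X$ restricts
to $f\prod_j\rho_j$, where $f>0$ and the $\rho_j$ define disjoint hyperfaces
of $U$, and the corresponding coordinate on $G(X)$ is
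$f(x)f(y)^{-1}\prod_j s_j$.

\subsection{The two push-forward maps}
Let $\G$ and $U$ be as above. Let $\Lambda$ be the exterior algebra of
$U\otimes\C$, and let $\varepsilon_\alpha$ denote exterior multiplication by
the vectors of an orthonormal basis of a fiber. For $(u,\eta)\in U\oplus U^*$
put
\[
 c(u,\eta)=\sum_\alpha (u_\alpha+i\eta_\alpha)\varepsilon_\alpha
   +(u_\alpha-i\eta_\alpha)\varepsilon_\alpha^*,
 \qquad c^2=|u|^2+|\eta|^2 .
\]
The triple $(\Lambda^{\rm ev},\Lambda^{\rm odd},c)$ is the \emph{Thom class}
$\lambda_U$ of $U\oplus U^*\cong U\otimes\C$. A linear connection on $U$
splits the sequence $0\to\pi^*U\to A(\pi^*\G)\to\pi^*A(\G)\to0$. It thus
identifies $A^*(\pi^*\G)$ with the pull-back of $U\oplus U^*$ to $A^*(\G)$.
Multiplication by $\lambda_U$ is the Thom isomorphism
\[
 \tau:K^*(A^*(\G))\to K^*(A^*(\pi^*\G)).
\]
It does not depend on the connection, since connections form a convex set.

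Let $g(u)$ be the positive multiple of $e^{-|u|^2/2}$ that has $L^2$-norm one
on each fiber. Then
\[
 \mu:C^*(\G)\to C^*(\pi^*\G),\qquad
 \mu(a)(u,\gamma,u')=g(u)\,a(\gamma)\,g(u'),
\]
is a $*$-homomorphism. For a closed embedding $\iota:M\to X$ with tubular
neighborhood $U$, we take $\G=G(M)$ and set
\begin{equation}\label{push}
 \iota_!=\ext_*\circ\,\tau,\qquad \iota_K=\ext_*\circ\,\mu_* .
\end{equation}

\begin{remark}
These are the maps of \cite{MN}. There, in place of $\mu$, one finds the
$C^*(M)$--$C^*(U)$ bimodule obtained by completing $C_c(r^{-1}(M))$, where
$r^{-1}(M)=\{(\gamma,u')\}\subset G(U)$. The map
$\xi\mapsto g(u)\xi(\gamma,u')$ is right linear, preserves inner products, and
carries the left action to $\mu$. It identifies that bimodule with
$\overline{\mu(C^*(M))\,C^*(U)}$, which is the bimodule of $\mu$.
\end{remark}

\section{The analytic index}\label{s.index}

The \emph{tangent groupoid} of a Lie groupoid $\G$ is
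\[
 \tgt\G=A(\G)\times\{0\}\ \sqcup\ \G\times(0,1]
\]
\cite{Co,MP,NWX}. Near $t=0$ its topology is given by the chart
$(v,t)\mapsto(\exp(tv),t)$, for any choice of exponential map. At $t>0$ the
Haar system of $\G$ is multiplied by $t^{-\operatorname{rank}A(\G)}$. The
Fourier transform $\hat b(\eta)=\int b(v)e^{-i\eta\cdot v}dv$ identifies
$C^*(A(\G))$ with $C_0(A^*(\G))$. Restriction to $t=0$ and to $t=1$ therefore
gives
\[
 C_0(A^*(\G))\xleftarrow{\ e_0\ }C^*(\tgt\G)\xrightarrow{\ e_1\ }C^*(\G).
\]
The kernel of $e_0$ is the cone $C_0((0,1],C^*(\G))$, so $e_{0*}$ is
invertible.

\begin{definition}
The \emph{analytic index} of $\G$ is $\ind_a^\G=e_{1*}\circ e_{0*}^{-1}$. We
put $\ind_a^M=\ind_a^{G(M)}$.
\end{definition}

\section{Two properties of the index}\label{s.prop}

The first property is formal. The second contains all the analysis that we
need.

\subsection{Open subgroupoids and products}
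A map $q$ on the units of $\G$ is \emph{invariant} if $q\circ d=q\circ r$.
Suppose that $\G$ and $\HH$ have smooth invariant maps to a manifold $Y$, that
$\HH$ and $Y$ have no boundary, and that the second map is a submersion. The
fibered product $\G\times_Y\HH$ is a Lie groupoid, and is the restriction of
$\G\times\HH$ to a closed invariant set. The external product followed by
restriction defines a pairing
\[
 K_*(C^*(\G))\times K_*(C^*(\HH))\to K_*(C^*(\G\times_Y\HH)),
\]
which we denote by a dot. We use the same notation for the analogous pairing
of $K^*(A^*(\G))$ with $K^*(A^*(\HH))$.

\begin{lemma}\label{formal}
\begin{enumerate}
\item If $\G'\subset\G$ is an open subgroupoid, then
$\ind_a^\G\circ\ext_*=\ext_*\circ\ind_a^{\G'}$.
\item $\ind_a^{\G\times_Y\HH}(\sigma\cdot\sigma')
=\ind_a^\G(\sigma)\cdot\ind_a^\HH(\sigma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The groupoid $\tgt{\G'}$ is open in $\tgt\G$, and extension by zero
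commutes with $e_0$ and $e_1$.

(b) A product of exponential maps is an exponential map. Hence
$\tgt{(\G\times_Y\HH)}$ is the restriction of $\tgt\G\times\tgt\HH$ to the
closed invariant set where the two points of $Y$ agree and the two values of
$t$ agree. Restrict $e_{0*}^{-1}\sigma\times e_{0*}^{-1}\sigma'$ to this set.
The resulting class has value $\sigma\cdot\sigma'$ at $t=0$ and
$\ind_a^\G(\sigma)\cdot\ind_a^\HH(\sigma')$ at $t=1$.
\end{proof}

\subsection{The index of the Thom class}
Let $E$ be a Euclidean vector bundle over a closed manifold $Y$, and let
$\HH=E\times_YE$ be the family of pair groupoids of its fibers. Then
$A^*(\HH)=E\oplus E^*$, and $\Pi(u,u')=g(u)g(u')$ is a projection in
$C^*(\HH)$.

\begin{proposition}\label{osc}
We have $\ind_a^\HH(\lambda_E)=[\Pi]$.
\end{proposition}

\begin{proof}
We may assume that $E$ has constant rank $n$. In the coordinate $v=(u-u')/t$,
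the groupoid $\tgt\HH$ is $(E\oplus E)\times[0,1]$, with Haar measure $dv$.
The algebra $B=C^*(\tgt\HH)$ is a $C(Y\times[0,1])$-algebra, so it embeds in
the product of its fibers. For $t>0$ the fiber is $\K(L^2(E_y))$, in which a
kernel $b$ becomes the operator
\[
 (b_t\psi)(u)=\int b(u,v,t)\,\psi(u-tv)\,dv .
\]
For $t=0$ the fiber is $C_0(E_y\oplus E_y^*)$, in which $b$ becomes its
Fourier transform in $v$. We embed $\Lambda$ in a trivial bundle of rank $L$,
so that kernels with values in $\End\Lambda$ are $L\times L$ matrices.

Put $D_0=c$ and, for $t>0$,
\[
 D_t=\sum_\alpha(u_\alpha+t\partial_\alpha)\varepsilon_\alpha
  +(u_\alpha-t\partial_\alpha)\varepsilon_\alpha^*
 \quad\text{on }L^2(E_y,\Lambda_y).
\]
This operator is odd, essentially self-adjoint, and independent of the
orthonormal basis. The commutation relations give
\[
 D_t^2=-t^2\textstyle\sum_\alpha\partial_\alpha^2+|u|^2-nt+2t\deg ,
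\]
where $\deg$ is the degree in $\Lambda$. By the Hermite expansion, the kernel
of $D_1$ is spanned by the $0$-form $g$, and $D_1^2\ge2$ on its orthogonal
complement.

We claim that the family $f(D)=(f(D_t))_{y,t}$ belongs to $M_L(B)$ for every
$f\in C_0(\R)$. It suffices to treat the two generators $e^{-s^2}$ and
$se^{-s^2}$ of $C_0(\R)$. By Mehler's formula \cite[\S4.2]{BGV}, for $t>0$ we
have $e^{-D_t^2}=h_t$, where
\[
 h(u,v,t)=e^{t(n-2\deg)}\Big(\frac{t}{2\pi\sinh 2t}\Big)^{n/2}
 \exp\Big(-\frac{\tanh t}{4t}|2u-tv|^2-\frac{t}{4\tanh t}|v|^2\Big).
\]
Integration by parts shows that composing a kernel on the left with
$t\partial_\alpha$ amounts to applying $t\partial_{u_\alpha}+\partial_{v_\alpha}$
to it. This turns $h$ into a kernel $h'$ for $D_te^{-D_t^2}$. Both kernels
extend continuously to $t=0$ and have Gaussian decay in $(u,v)$, uniformly in
$t$. They are thus $I$-norm limits of compactly supported kernels, and lie in
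$M_L(B)$. At $t=0$ we have $h=(4\pi)^{-n/2}e^{-|u|^2-|v|^2/4}$, so the Fourier
transforms of $h$ and $h'$ are $e^{-c^2}$ and $ce^{-c^2}$. This proves the
claim.

Let $\epsilon=(-1)^{\deg}$, let $Q$ be the projection onto
$\Lambda^{\rm odd}$, and put
\[
 P(D)=Q+(D+\epsilon)(1+D^2)^{-1}.
\]
In each fiber this is the projection onto the graph of $D$, acting from even
to odd forms. By the claim, $P(D)$ and $Q$ are multipliers of $M_L(B)$ whose
difference lies in $M_L(B)$. They define a class
$\beta=[P(D)]-[Q]\in K_0(B)$. At $t=0$ it is the class of the triple
$(\Lambda^{\rm ev},\Lambda^{\rm odd},c)$, so $e_{0*}\beta=\lambda_E$. At
$t=1$, the spectral gap shows that $P(sD_1)$ converges in norm, as
$s\to\infty$, to the sum of $Q$ and the projection onto $\ker D_1$. Hence
$e_{1*}\beta=[\Pi]$.
\end{proof}

\section{Compatibility with embeddings}\label{s.comm}

We prove the main step for an arbitrary Lie groupoid, because the argument
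passes through groupoids that are not of the form $G(M)$.

\begin{theorem}\label{thom}
Let $\G$ be a Lie groupoid with units $M$, and let $\pi:U\to M$ be a Euclidean
vector bundle. Then the map
\[
 \delta_\G:=\ind_a^{\pi^*\G}\circ\,\tau-\mu_*\circ\ind_a^\G\ :\
 K^*(A^*(\G))\to K_*(C^*(\pi^*\G))
\]
is zero.
\end{theorem}

\begin{proof}
\emph{The invariant case.} Suppose that $U=q^*E$, where $q:M\to Y$ is a smooth
invariant map to a closed manifold. Then $\pi^*\G=\G\times_Y\HH$, with
$\HH=E\times_YE$. The resulting splitting of the algebroid is the one given by
a connection pulled back from $E$. Therefore
$\tau(\sigma)=\sigma\cdot\lambda_E$. Moreover $\mu(a)$ is the restriction of
$a\otimes\Pi$. By Lemma \ref{formal}(b) and Proposition \ref{osc},
\[
 \ind_a^{\pi^*\G}(\tau\sigma)
 =\ind_a^\G(\sigma)\cdot\ind_a^\HH(\lambda_E)
 =\ind_a^\G(\sigma)\cdot[\Pi]=\mu_*\ind_a^\G(\sigma).
\]

\emph{The general case.} Since $M$ is finite dimensional, $U$ embeds
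isometrically in a trivial bundle $M\times\R^m$. Let $p(x)$ be the orthogonal
projection onto $U_x$. Let $S$ be the vector space of real symmetric
$m\times m$ matrices, with the operator norm. Regard $S$ as a groupoid
consisting only of units, and put
\[
 Z=\{(x,w)\in M\times S:\ \|w-p(x)\|<1/2\},\qquad \G'=(\G\times S)|_Z .
\]
Pull $U$ back to $M\times S$ and to $Z$, and denote both projections by $\pi$.

For $(x,w)\in Z$, the quadratic form $w-\frac12$ is positive definite on $U_x$
and negative definite on $U_x^\perp$. So $\frac12$ is not an eigenvalue of
$w$, and the spectral projection $q(w)$ for the interval $(\frac12,\infty)$ is
smooth in $w$. Its rank is $\dim U_x$. It is injective on $U_x$, because
$w-\frac12$ is negative definite on $\ker q(w)$. Thus $q(w)$ maps $U_x$
isomorphically onto the range of $q(w)$. Taking polar parts, we obtain an
isometry between $U$ and $q^*E$ over $Z$, where $E$ is the tautological bundle
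over the closed manifold $Y$ of all orthogonal projections of $\R^m$. The map
$(x,w)\mapsto q(w)$ is invariant, since the arrows of $\G'$ fix $w$. By the
first case, $\delta_{\G'}=0$.

Now let $b$ be a generator of $K^*(S)\cong\mathbb Z$, and consider the diagram
\[
\begin{CD}
K^*(A^*(\G')) @>{\ext_*}>> K^*(A^*(\G)\times S) @<{\times b}<< K^*(A^*(\G))\\
@V{\delta_{\G'}=0}VV @VV{\delta_{\G\times S}}V @VV{\delta_\G}V\\
K_*(C^*(\pi^*\G')) @>{\ext_*}>> K_*(C^*(\pi^*\G\times S))
 @<{\times b}<< K_*(C^*(\pi^*\G)).
\end{CD}
\]
It commutes: $\tau$ and $\mu_*$ commute with the horizontal maps by their
definitions, and the indices do so by Lemma \ref{formal}, because $\ind_a^S$
is the identity. The maps $\times b$ are suspension isomorphisms. The upper
map $\ext_*$ is also an isomorphism. Indeed, the shear
$(\xi,w)\mapsto(\xi,w-p(x))$, for $\xi\in A^*(\G)_x$, carries $A^*(\G')$ onto
the product of $A^*(\G)$ with an open ball of $S$. The left square now gives
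$\delta_{\G\times S}=0$, and the right square gives $\delta_\G=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $U$ be a tubular neighborhood of $M$ in $X$. Then $G(U)=\pi^*G(M)$ is open
in $G(X)$. By \eqref{push}, Lemma \ref{formal}(a) and Theorem \ref{thom},
\[
 \ind_a^X\circ\,\iota_!=\ext_*\circ\ind_a^U\circ\,\tau
 =\ext_*\circ\,\mu_*\circ\ind_a^M=\iota_K\circ\ind_a^M. \qedhere
\]
\end{proof}

\section{The topological index}\label{s.AS}

Part (a) becomes an index theorem once the target of the embedding is chosen
as follows.

\begin{definition}
A \emph{classifying manifold} for $M$ is a manifold with corners $X$, compact
or not, with a closed embedding $\iota:M\to X$ such that
\begin{itemize}
\item[(i)] every open face of $X$ is diffeomorphic to a Euclidean space;
\item[(ii)] $F\mapsto F\cap M$ is a bijection from the open faces of $X$ to
those of $M$.
\end{itemize}
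\end{definition}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By part (a), it is enough to show that the homomorphisms
\[
 e_1:C^*(\tgt{G(X)})\to C^*(X),\qquad \ext\circ\,\mu:C^*(M)\to C^*(X)
\]
induce isomorphisms in $K$-theory. The points of depth at most $k$ form an
open invariant set. These sets give each of the three algebras a finite
filtration by ideals, and both homomorphisms respect the filtrations. The
subquotients are direct sums over the open faces of codimension $k$, and the
faces of $M$ and $X$ correspond by (ii). By the five lemma, we may therefore
work over a single open face $F$ of $X$, of codimension $k$.

For $e_1$, we must show that the index of $G(X)|_F$ is an isomorphism. By (i)
and \eqref{face}, this groupoid is the pull-back of the group $\R^k$ by the
vector bundle $F\cong\R^n$ over a point. By Theorem \ref{thom}, its index is
$\mu_*\circ\ind_a^{\R^k}\circ\,\tau^{-1}$. Here $\mu$ is the inclusion of a
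rank one corner in $\K(L^2(F))\otimes C^*(\R^k)$, and $\ind_a^{\R^k}$ is
invertible because $\tgt{\R^k}\cong\R^k\times[0,1]$. So all three factors are
isomorphisms.

For $\ext\circ\,\mu$, note that $F\cap U=\pi^{-1}(F\cap M)$. By \eqref{face},
the restrictions of $\mu$ and $\ext$ are identified with the maps of compact
operators induced by the isometries
\[
 L^2(F\cap M)\xrightarrow{\ \psi\,\mapsto\, g\cdot(\psi\circ\pi)\ }
 L^2(F\cap U)\hookrightarrow L^2(F),
\]
tensored with the identity of $C^*(\R^k)$. The three Hilbert spaces are
nonzero, so both maps induce isomorphisms by the stability of $K$-theory.
\end{proof}

\section{Existence of a classifying manifold}\label{s.class}

We obtain $X$ as an open subset of $\R^N\times[0,\infty)^\ell$, by thickening
the convex hulls of the faces of $M$.

\begin{proof}[Proof of Theorem \ref{main}(c)]
For $J\subset\{1,\dots,\ell\}$, the set $\bigcap_{j\in J}H_j$ (which is $M$ if
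$J=\emptyset$) is a compact manifold with corners. Its components are the
closures of the open faces $F$ with $J(F)=J$. Hence there are finitely many
open faces, and:
\begin{itemize}
\item[(1)] if $F\ne F'$ and $J(F)=J(F')$, then $\bar F$ and $\bar F'$ are
disjoint;
\item[(2)] if $J\subset J(F)$, then $\bar F\subset\bar F'$ for some $F'$ with
$J(F')=J$.
\end{itemize}
Choose a smooth embedding $\phi:M\to\R^N$ whose coordinates include, for each
pair as in (1), a function equal to $0$ on $\bar F$ and to $2$ on $\bar F'$.
The sets
\[
 C_F=\operatorname{conv}\phi(\bar F)+(-1,1)^N
\]
are open and convex. In case (1) we have $C_F\cap C_{F'}=\emptyset$, and in
case (2) we have $C_F\subset C_{F'}$. Put
\[
 X=\bigcup_F\ C_F\times\{z\in[0,\infty)^\ell:\ z_j>0\text{ for }j\notin J(F)\},
 \qquad \iota=(\phi,\rho_1,\dots,\rho_\ell).
\]
The set $X$ is open in $\R^N\times[0,\infty)^\ell$. Let $O_J$ be the set of
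$z$ such that $z_j=0$ exactly for $j\in J$. Then
\[
 X\cap(\R^N\times O_J)=\bigcup_{J(F)\supset J}C_F\times O_J
 =\bigsqcup_{J(F)=J}C_F\times O_J .
\]
So the open faces of $X$ are the sets $C_F\times O_{J(F)}$. Each is an open
convex subset of a vector space, which gives (i). The map $\iota$ sends $F$
into $C_F\times O_{J(F)}$. As the $F$ partition $M$, the preimage of this face
is exactly $F$, which gives (ii).

The hyperfaces of $X$ are the sets $\{z_j=0\}$, with defining functions $z_j$
and preimages $H_j$. The embedding $\iota$ has compact range, and it is
transverse to the faces because the $d\rho_j$, $j\in J(F)$, are independent
along $F$. Thus $\iota$ is a closed embedding.
\end{proof}

\begin{remark}
For this $X$, the fields $z_j\partial_{z_j}$ and the coordinate fields of
$\R^N$ trivialize $A_X$. Hence $K_*(C^*(M))\cong K^{*+N+\ell}(X)$. If $M$ is
closed and connected, then $X\cong\R^N$, and Theorem \ref{main}(b) is the
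theorem of Atiyah and Singer.
\end{remark}

\end{document}
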